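\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\partial}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\inner}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title[The non-Gaussian Membrane Model by Integration by Parts]
{Limits of the non-Gaussian Membrane Model by Integration by Parts}
\author{Claude}
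\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Thoma's limit theorems for the interface $\phi$ on $[-L,L]^d\cap\Z^d$ with energy $\sum V(\Delta\phi(x))$, where $V$ is symmetric and uniformly convex. These are the infinite volume limit in $d\ge5$, the quantitative Gaussian approximation in $d\ge2$, and the continuous scaling limit in $d=2,3$. One integration by parts gives the derivative of the cumulant generating function up to a remainder which is odd, and which is therefore controlled by the Poincar\'e inequality. No Helffer--Sj\"ostrand equation and no pointwise Green's function estimate is used. The argument also improves the rates, needs only two derivatives of $V$, and applies to all bounded test functions.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the membrane model on the cube $\Box_L=[-L,L]^d\cap\Z^d$, where $d\ge2$ and $L$ is a positive integer. It is the random field $\phi:\Z^d\to\R$ that vanishes off $\Box_L$ and has law
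\[
\MM_L(d\phi)\propto\exp\Big(-\sum_{x\in\Z^d}V(\Delta\phi(x))\Big)\prod_{x\in\Box_L}d\phi(x),
\qquad
\Delta\phi(x)=\sum_{y\sim x}\big(\phi(y)-\phi(x)\big),
\]
for a potential normalized by $V(0)=0$.

For symmetric, uniformly convex $V$, Thoma \cite{T23} described the behavior of $\MM_L$ as $L\to\infty$ in three theorems. In $d\ge5$ the field has an infinite volume limit, under which the variables $\Delta\phi(x)$ are independent. In $d\ge2$, averages of the rescaled field $\ol\phi(t)=L^{d/2-2}\phi(Lt)$ against test functions are nearly Gaussian, with a polynomial rate. In $d=2,3$, the interpolated field $\ol\phi$ converges to a continuous Gaussian process.

We reprove all three theorems by a direct computation, under weaker hypotheses and with smaller errors. The probabilistic part of the proof uses only integration by parts and the Poincar\'e inequality. The deterministic part uses one summation by parts and elementary Sobolev-type inequalities on $\Z^d$.

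\subsection{Background and Motivation}

For quadratic $V$, the scaling limit in $d\ge2$ was found by Cipriani, Dan and Hazra \cite{CDH19}. In $d=2,3$ their proof rests on the estimates of M\"uller and Schweiger \cite{MS19} for the Green's function of the discrete bi-Laplacian. General potentials in $d=1$ were treated in \cite{CD09}. For non-Gaussian gradient interfaces, the standard route to a scaling limit is the Helffer--Sj\"ostrand representation; see \cite{NS97,GOS01}, and \cite{BCS26} for a recent extension to non-convex potentials.

The closest work to ours is \cite{T23}, which contains the only earlier proof of these theorems that we know of. It studies the Helffer--Sj\"ostrand equation of the field $\Delta\phi$ by variational methods. The minimizer is compared with those of several simpler energies, single-spin marginals are estimated by relative entropy, and a mesoscopic boundary layer is handled separately. That layer is controlled either by comparison with a $C^5$ solution of the continuum biharmonic problem or by \cite{MS19}.

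Several ideas are taken from \cite{T23}. We too work with $\Delta\phi$ and with the projection onto discrete harmonic functions. We too vary one spin while correcting the others slightly, and use symmetry together with an interpolation in the tilt to bound expectations \cite[Section 4]{T23}. Our vector field $w$ is the untilted form of the ansatz in \cite[Section 5]{T23}, since the function called $U^0$ there is the Stein kernel $\tau$ below. The difference is that we never show that $w$ approximately solves an equation. We insert it into an exact identity and bound the remainder. No result of \cite{T23}, \cite{CDH19} or \cite{MS19} is used.

The other tools also have a history. The kernel $\tau$ comes from Stein \cite{S86}, and combining Stein's method with a Poincar\'e inequality is the idea of \cite{C09}. Computing a Laplace transform by integrating by parts under the tilted measure is familiar from random matrix theory \cite{J98}. Our summation by parts is a lattice form of the Rellich--Pohozaev identity \cite{R40}, with inward differences in the spirit of \cite{S98}. For other central limit theorems under linear constraints, see \cite{GV25}.

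\subsection{Statement of Main Results}

We assume throughout that $V\in C^2(\R)$ is even and that, for some $\kappa\ge1$,
\[
\kappa^{-1}\le V''\le\kappa .
\]
Let $\xi$ have law $\nu(ds)\propto e^{-V(s)}ds$, and put $\sigma^2=\Var_\nu\xi$. We write $\MM^G_L$ for the Gaussian model with potential $s^2/2$. Every constant $C$ is bounded by a polynomial in $\kappa$ whose coefficients depend only on $d$, and on the exponent $\alpha$ where one is present.

\begin{theo}[Infinite Volume Limit]\label{t.inf}
Let $d\ge5$ and let $\Gamma$ be the Green's function of $-\Delta$ on $\Z^d$. For every finitely supported $g:\Z^d\to\R$,
\begin{equation}\label{e.inf}
\lim_{L\to\infty}\log\E_{\MM_L}\exp\Big(\sum_{x\in\Z^d}g(x)\phi(x)\Big)
=\sum_{x\in\Z^d}\log\E_\nu\exp\big((\Gamma*g)(x)\,\xi\big).
\end{equation}
On each fixed finite set, $\phi$ converges in law and in moments, and \eqref{e.inf} is the cumulant generating function of the limit.
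\end{theo}

\begin{theo}[Distributional Gaussian Approximation]\label{t.dist}
Let $d\ge2$, let $f:[-1,1]^d\to\R$ be bounded, and let $X=L^{-d}\sum_{x\in\Box_L}f(x/L)\,\ol\phi(x/L)$. Then
\[
\big|\log\E_{\MM_L}e^{X}-\log\E_{\MM_L^G}e^{\sigma X}\big|\le C(1+\sup|f|)^4L^{-1/2}.
\]
\end{theo}

For the third theorem we interpolate as in \cite[Section 2.1]{CDH19}. Each cell of $L^{-1}\Z^d$ is cut into $d!$ simplices according to the order of the fractional parts of the coordinates of $Lt$, and $\ol\phi$ is extended to be affine on each simplex. Let $H^2_0$ be the completion of $C_c^\infty((-1,1)^d)$ in the norm $\|\Delta_{\R^d}u\|_{L^2}$. For $d=2,3$ it embeds in $C([-1,1]^d)$, and its reproducing kernel $G$ is the Green's function of the bi-Laplacian on the cube with Dirichlet boundary conditions.

\begin{theo}[Scaling Limit in $d=2,3$]\label{t.scal}
Let $d\in\{2,3\}$ and $0<\alpha<2-d/2$. For $t_1,\dots,t_m\in[-1,1]^d$ and $c\in\R^m$, let $X=\sum_ic_i\ol\phi(t_i)$ and $|c|_1=\sum_i|c_i|$. Then
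\begin{equation}\label{e.scal}
\big|\log\E_{\MM_L}e^{X}-\log\E_{\MM_L^G}e^{\sigma X}\big|\le C(1+|c|_1)^4L^{-\alpha/2}.
\end{equation}
Moreover, $\ol\phi$ converges in law in $C([-1,1]^d)$ to the centered Gaussian process with covariance $\sigma^2G$. This process is a.s.\ H\"older continuous of every order less than $2-d/2$.
\end{theo}

These statements contain Theorems 1.1--1.3 of \cite{T23}. There $V$ is also required to have a bounded third derivative, and the error in the last two theorems is $L^{-\frac{d-1}{6d-2}}$, times $(\log L)^3$ when $d=2$. That exponent is less than $1/6$, so $\alpha=1/3$ already suffices in \eqref{e.scal}. The test function in \cite[Theorem 1.2]{T23} is $f=\Delta_{\R^d}^2u$ with $u\in C^5([-1,1]^d)$. In that case $\sup|f|\le C\|u\|_{C^5}$, and we recover the polynomial dependence of the constant on $u$ and $V$. It is conjectured in \cite[Section 6.2]{T23} that continuity of $f$ is enough. Theorem~\ref{t.dist} confirms this for cubes in every dimension.

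\subsection{Notation and Proof Outline}

We write $\inner{\cdot,\cdot}$ and $\|\cdot\|$ for the $\ell^2$ inner product and norm; for a matrix, $\|\cdot\|$ is the Hilbert--Schmidt norm. Functions on subsets of $\Z^d$ are extended by zero, and $\one_x$ is the indicator of $x$. Expressions such as $ka$, $a^2$ and $V'(\eta)$ are understood site by site. We set $D_iu(x)=u(x+e_i)-u(x)$ and $\nabla=(D_1,\dots,D_d)$, so that $\|\nabla u\|^2=-\inner{u,\Delta u}$. For a function $F$ of a configuration $\eta$, $\pa_xF$ is the derivative in the variable $\eta(x)$, and $\pa F=(\pa_xF)_x$.

Let $\D_L$ be the space of functions supported in $\Box_L$. The Laplacian is a linear bijection from $\D_L$ onto
\[
\X_L:=\Delta\D_L\subset\R^{\Box_{L+1}}.
\]
Hence $\eta=\Delta\phi$ has density proportional to $\exp(-\sum_xV(\eta(x)))$ with respect to Lebesgue measure on $\X_L$. In other words, the spins $\eta(x)$ follow a product density restricted to a subspace. Every linear statistic of $\phi$ equals $\inner{a,\eta}$ for a unique $a\in\X_L$.

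Section~\ref{s.stein} constructs a bounded even function $\tau$ with $V'(s)\tau(s)-\tau'(s)=s$. If the spins were independent, integrating by parts against $w(x)=a(x)\tau(\eta(x))$ would show that, under the tilt $e^{r\inner{a,\eta}}$, the mean of $\inner{a,\eta}$ equals that of $r\inner{a,w}\approx r\sigma^2\|a\|^2$. On a subspace we may only integrate by parts in tangential directions, and this leaves a remainder $R$. The key observation, in Section~\ref{s.sub}, is that $R$ is odd, so that it suffices to bound $\pa R$. The resulting error is governed by $\|ka\|+\|a^2\|$, where $k(x)=\dist(\one_x,\X_L)$.

On the cube, both of these terms are controlled by $\|\nabla a\|$, and a Rellich identity shows that $\|\nabla a\|$ is small. We state these deterministic facts and deduce the theorems in Section~\ref{s.main}. The facts themselves are proved in Section~\ref{s.lattice}.

\section{The Stein Equation}\label{s.stein}

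This section is one-dimensional. Bounds of the following kind are standard, as is the device of differentiating the equation (see \cite{S86,CS11,DGV17}). We include the proof.

\begin{lem}\label{l.stein}
\textup{(i)} For bounded continuous $h:\R\to\R$, the function
\[
Sh(s)=e^{V(s)}\int_s^\infty\big(h(t)-\E_\nu h\big)e^{-V(t)}\,dt
\]
solves $V'Sh-(Sh)'=h-\E_\nu h$, and $\|Sh\|_\infty+\|(Sh)'\|_\infty\le C\|h\|_\infty$.

\textup{(ii)} The Stein kernel $\tau(s)=e^{V(s)}\int_s^\infty te^{-V(t)}dt$ is even and $C^2$, and
\begin{equation}\label{e.tau}
V'(s)\tau(s)-\tau'(s)=s,\qquad \E_\nu\tau=\sigma^2,\qquad
\|\tau\|_\infty+\|\tau'\|_\infty+\|\tau''\|_\infty\le C.
\end{equation}
\end{lem}

\begin{proof}
Both differential equations follow by differentiating the definitions.

(i) For $s,t\ge0$ we have $V'(s)\ge0$ and $V(s+t)-V(s)\ge V'(s)t+t^2/(2\kappa)$. Therefore
\[
e^{V(s)}\int_s^\infty e^{-V(t)}dt\le\min\big\{\sqrt{\pi\kappa/2},\ 1/V'(s)\big\}.
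\]
This bounds $Sh$ and $V'Sh$ by $C\|h\|_\infty$ on $[0,\infty)$. The same holds on $(-\infty,0]$, because $\int_s^\infty$ can be replaced by $-\int_{-\infty}^s$ in the definition of $Sh$. The equation then bounds $(Sh)'$.

(ii) The function $\tau$ is even because $te^{-V(t)}$ is odd. Since $t\le\kappa V'(t)$ for $t\ge0$, we have $0\le\tau\le\kappa$. Integration by parts gives $\int\tau e^{-V}=\int s^2e^{-V}$, that is, $\E_\nu\tau=\sigma^2$. By its equation, $\tau$ is $C^2$ and $\tau'$ grows at most linearly. Differentiating the equation gives
\[
-(\tau'e^{-V})'=he^{-V},\qquad h:=1-V''\tau.
\]
Integrating over $\R$ shows that $\E_\nu h=0$, and integrating over $[s,\infty)$ then shows that $\tau'=Sh$. As $\|h\|_\infty\le C$, part (i) bounds $\tau'$ and $\tau''$.
\end{proof}

\section{Product Densities on a Subspace}\label{s.sub}

The lattice plays no role in this section. Let $U$ be a finite set and let $\X\subset\R^U$ be any linear subspace. Let $K$ be the orthogonal projection onto $\X^\perp$, and put
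\[
k(x)=\|K\one_x\|=\dist(\one_x,\X),\qquad\text{so that}\qquad \inner{K\one_x,\one_x}=k(x)^2\le1.
\]
For $b\in\R^U$, let $\Q^b$ be the probability measure on $\X$ with density proportional to
\[
\exp\Big(\inner{b,\eta}-\sum_{x\in U}V(\eta(x))\Big).
\]
We write $\E_b$, $\Var_b$ and $\Cov_b$ for its expectation, variance and covariance. Odd functions have mean zero under $\Q^0$. All functions of $\eta$ below are defined and $C^1$ on the whole of $\R^U$, and they and their gradients grow at most polynomially.

We use the Poincar\'e inequality in the following form \cite[Theorem 4.1]{BL76}. If a probability measure on a Euclidean space has density $e^{-H}$, where $H$ is $C^2$ with Hessian at least $\kappa^{-1}\mathrm{Id}$, then the variance of a $C^1$ function is at most $\kappa$ times the mean square of its gradient. This applies to $\Q^b$ on $\X$. The gradient along $\X$ is a projection of $\pa F$, so
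\begin{equation}\label{e.poinc}
\E_b\|F-\E_bF\|^2\le\kappa\,\E_b\|\pa F\|^2 .
\end{equation}
Here $F$ may be vector-valued, by summing over components. In particular, the function $r\mapsto\log\E_0e^{r\inner{b,\eta}}$ has second derivative $\Var_{rb}\inner{b,\eta}\le\kappa\|b\|^2$. It vanishes at $r=0$ together with its first derivative, and so
\begin{equation}\label{e.subg}
\E_0\inner{b,\eta}^2\le\kappa\|b\|^2,\qquad \E_0e^{\inner{b,\eta}}\le e^{\kappa\|b\|^2/2}\qquad(b\in\R^U).
\end{equation}

Next, let $b\in\X$. For $u\in\X$, integration by parts gives $\E_b\inner{u,\pa F}=\E_b[\inner{u,V'(\eta)-b}F]$. We take $u=\one_x-K\one_x$ and set $Y=KV'(\eta)$. Since $Kb=0$, we obtain
\begin{equation}\label{e.ibp}
\E_b\big[V'(\eta(x))F-\pa_xF\big]=\E_b\big[b(x)F+Y(x)F-\inner{K\one_x,\pa F}\big].
\end{equation}
The last two terms are the effect of the constraint. From $Y(x)=\inner{K\one_x,V'(\eta)}$ we see that
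\begin{equation}\label{e.Y}
Y(x)\text{ is odd in }\eta\qquad\text{and}\qquad\|\pa Y(x)\|\le\kappa\,k(x).
\end{equation}

\subsection{Single-spin Estimate}

When $k(x)$ is small, the spin at $x$ is nearly $\nu$-distributed and nearly independent of the others.

\begin{lem}\label{l.spin}
Let $h:\R\to\R$ be bounded and continuous. Suppose that $\Phi$ does not depend on $\eta(x)$, and that $|\Phi|\le1$ and $\|\pa\Phi\|\le1$. Then
\[
\big|\E_0\big[(h(\eta(x))-\E_\nu h)\,\Phi\big]\big|\le C\|h\|_\infty\,k(x).
\]
\end{lem}

\begin{proof}
Use \eqref{e.ibp} with $b=0$ and $F=Sh(\eta(x))\,\Phi$. By Lemma~\ref{l.stein}(i), the left side is the expectation in question, and $|F|+\|\pa F\|\le C\|h\|_\infty$. On the right side, $\|K\one_x\|=k(x)$, and $\E_0Y(x)^2\le\kappa^3k(x)^2$ by \eqref{e.Y} and \eqref{e.poinc}.
\end{proof}

\subsection{The Cumulant Generating Function}

The following is the main estimate of the paper. Its constant does not depend on $U$ or $\X$.

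\begin{prop}\label{p.cgf}
For every $a\in\X$,
\[
\Big|\log\E_0e^{\inner{a,\eta}}-\frac{\sigma^2}{2}\|a\|^2\Big|\le C(1+\|a\|)^2\big(\|ka\|+\|a^2\|\big).
\]
\end{prop}

\begin{proof}
Put $M=1+\|a\|$ and $\|F\|_*=\sup_{0\le r\le1}(\E_{ra}\|F\|^2)^{1/2}$. By Cauchy--Schwarz and \eqref{e.poinc}, the derivative $\frac{d}{dr}\E_{ra}F=\Cov_{ra}(F,\inner{a,\eta})$ has norm at most $\kappa\|a\|\|\pa F\|_*$ for $r\in[0,1]$. Together with \eqref{e.poinc}, this gives
\begin{equation}\label{e.star}
\|F-\E_0F\|_*\le\kappa M\|\pa F\|_*
\end{equation}
for scalar or vector-valued $F$.

Let $w(x)=a(x)\tau(\eta(x))$. Apply \eqref{e.ibp} with $b=ra$ and $F=w(x)$, and sum over $x$. By the first identity in \eqref{e.tau},
\begin{equation}\label{e.key}
\frac{d}{dr}\log\E_0e^{r\inner{a,\eta}}=\E_{ra}\inner{a,\eta}=r\,\E_{ra}\inner{a,w}+\E_{ra}R,
\end{equation}
where
\[
R=\inner{KV'(\eta),w}-\sum_xk(x)^2a(x)\tau'(\eta(x)).
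\]

We first treat the main term. Lemma~\ref{l.spin}, with $h=\tau$ and $\Phi=1$, gives
\begin{equation}\label{e.meanw}
\|\E_0w-\sigma^2a\|\le C\|ka\|.
\end{equation}
Also $\pa_x\inner{a,w}=a(x)^2\tau'(\eta(x))$. So by \eqref{e.star} and \eqref{e.meanw},
\begin{equation}\label{e.mainterm}
\big\|\inner{a,w}-\sigma^2\|a\|^2\big\|_*\le CM\|a^2\|+C\|a\|\|ka\|.
\end{equation}

We turn to the remainder. Since $K$ is symmetric,
\[
\pa_xR=V''(\eta(x))\,(Kw)(x)+a(x)\tau'(\eta(x))\,Y(x)-k(x)^2a(x)\tau''(\eta(x)),
\]
and therefore
\[
\|\pa R\|_*\le C\big(\|Kw\|_*+\|aY\|_*+\|ka\|\big).
\]
Because $Ka=0$, \eqref{e.meanw} gives $\|\E_0Kw\|\le C\|ka\|$. Moreover $\pa_x(Kw)=a(x)\tau'(\eta(x))K\one_x$, so $\|\pa(Kw)\|\le C\|ka\|$. Thus $\|Kw\|_*\le CM\|ka\|$ by \eqref{e.star}. Next, \eqref{e.Y} and \eqref{e.star} give $\|Y(x)\|_*\le CMk(x)$ for each $x$, and hence $\|aY\|_*\le CM\|ka\|$. We conclude that $\|\pa R\|_*\le CM\|ka\|$.

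Finally, $R$ is odd, because $V'$ and $\tau'$ are odd and $\tau$ is even. So $\E_0R=0$, and \eqref{e.star} yields
\begin{equation}\label{e.R}
\|R\|_*\le CM^2\|ka\|.
\end{equation}
Insert \eqref{e.mainterm} and \eqref{e.R} into \eqref{e.key} and integrate over $r\in[0,1]$.
\end{proof}

\section{Proofs of the Main Theorems}\label{s.main}

From now on $U=\Box_{L+1}$ and $\X=\X_L$, so that $\Q^0$ is the law of $\eta=\Delta\phi$ under $\MM_L$. Then $K$ is the Bergman projection onto functions that are harmonic in $\Box_L$. For $x\in\Box_{L+1}$ let $\rho_x=L+2-|x|_\infty\ge1$.

The form $\inner{\Delta\cdot,\Delta\cdot}$ is an inner product on $\D_L$. So each $g\in\D_L$ determines a unique $v\in\D_L$, and with it $a=\Delta v\in\X_L$, such that
\begin{equation}\label{e.riesz}
\inner{g,u}=\inner{a,\Delta u}\qquad\text{for all }u\in\D_L.
\end{equation}
In particular, $\inner{g,\phi}=\inner{a,\eta}$ and $\inner{g,v}=\|a\|^2$. For $u\in\D_L$, let $\ol u:\R^d\to\R$ be the interpolation of $L^{d/2-2}u(L\,\cdot)$. It vanishes outside $[-1-1/L,1+1/L]^d$.

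All that we need to know about the cube is in the next proposition, which is proved in Section~\ref{s.lattice}.

\begin{prop}\label{p.lattice}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] For $x\in\Box_{L+1}$, we have $k(x)\le C/\rho_x$.
\item[(b)] For $a\in\R^{\Box_{L+1}}$ and $u\in\D_L$,
\[
\|a/\rho\|\le C\|\nabla a\|,\qquad\|a^2\|\le2\|a\|\|\nabla a\|,\qquad
\|u\|+L\|\nabla u\|\le CL^2\|\Delta u\|.
\]
\item[(c)] If $d\in\{2,3\}$ and $0<\alpha<2-d/2$, then for $u\in\D_L$ and $s,t\in\R^d$,
\[
|\ol u(s)-\ol u(t)|\le C|s-t|^\alpha\|\Delta u\|,\qquad|\ol u(t)|\le C\|\Delta u\|.
\]
\item[(d)] If $g,v,a$ are as in \eqref{e.riesz}, then
\[
\|\nabla a\|^2\le\frac{d+4}{L}\|a\|^2+2\sum_x\sum_{y\sim x}|g(x)|\,|v(y)-v(x)|.
\]
\end{enumerate}
\end{prop}

\subsection{Infinite Volume Limit}

\begin{proof}[Proof of Theorem~\ref{t.inf}]
Let $(\xi_x)_{x\in\Z^d}$ be independent with law $\nu$. Fix distinct sites $x_1,\dots,x_m$ and bounded $C^1$ functions $h_1,\dots,h_m$ with bounded derivatives. By Proposition~\ref{p.lattice}(a), $k(x_i)\to0$ as $L\to\infty$. Removing one factor at a time with Lemma~\ref{l.spin}, we find
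\[
\E_0\prod_ih_i(\eta(x_i))\longrightarrow\prod_i\E_\nu h_i.
\]
Taking sines and cosines shows that the finite-dimensional laws of $\eta$ converge to those of $(\xi_x)$.

The Fourier transform of $\Gamma$ is of order $|\theta|^{-2}$, which is square integrable on $[-\pi,\pi]^d$ for $d\ge5$. Hence $b=\Gamma*g$ belongs to $\ell^2(\Z^d)$. Since $g=-\Delta b$ and $\phi$ has finite support, $\inner{g,\phi}=-\inner{b,\eta}$. By symmetry this has the same law as $\inner{b,\eta}$. For finite $A\subset\Z^d$, \eqref{e.subg} gives
\[
\E_0\Big(\sum_{x\notin A}b(x)\eta(x)\Big)^2\le\kappa\sum_{x\notin A}b(x)^2,
\]
which tends to zero as $A\uparrow\Z^d$, uniformly in $L$. Therefore $\inner{g,\phi}$ converges in law to the $L^2$-convergent series $Z=\sum_xb(x)\xi_x$.

By \eqref{e.subg}, all exponential moments of $\inner{g,\phi}$ are bounded in $L$. The same is true of the partial sums of $Z$, by \eqref{e.subg} with $\X=\R^U$. Uniform integrability now gives
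\[
\E_{\MM_L}e^{\inner{g,\phi}}\longrightarrow\E e^Z=\prod_x\E_\nu e^{b(x)\xi},
\]
which is \eqref{e.inf}. As $g$ is arbitrary, $\phi$ converges in law on finite sets. The exponential bounds imply that all joint moments converge as well.
\end{proof}

\subsection{Limits of the rescaled model}

Let $g,v,a$ be as in \eqref{e.riesz}. Under $\MM_L^G$ the field $\eta$ is a standard Gaussian vector in $\X_L$, so $\log\E_{\MM^G_L}e^{\sigma\inner{g,\phi}}=\sigma^2\|a\|^2/2$. Proposition~\ref{p.cgf} and Proposition~\ref{p.lattice}(a),(b) thus give
\begin{equation}\label{e.master}
\big|\log\E_{\MM_L}e^{\inner{g,\phi}}-\log\E_{\MM_L^G}e^{\sigma\inner{g,\phi}}\big|\le C(1+\|a\|)^3\|\nabla a\|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.dist}]
Here $X=\inner{g,\phi}$ with $g(x)=L^{-d/2-2}f(x/L)$ on $\Box_L$, so $\|g\|\le CL^{-2}\sup|f|$. By Proposition~\ref{p.lattice}(b), $\|a\|^2=\inner{g,v}\le CL^2\|g\|\|a\|$, and hence $\|a\|\le C\sup|f|$. Parts (d) and (b) then give
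\[
\|\nabla a\|^2\le CL^{-1}\|a\|^2+C\|g\|\|\nabla v\|\le CL^{-1}\sup|f|^2.
\]
The theorem follows from \eqref{e.master}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.scal}]
We prove the estimate first, then tightness, and finally identify the limit.

For continuous $u$, write $\ell(u)=\sum_ic_iu(t_i)$. Define $g\in\D_L$ by requiring $\inner{g,u}=\ell(\ol u)$ for all $u\in\D_L$. Interpolated values are convex combinations of lattice values, so $\sum_x|g(x)|\le L^{d/2-2}|c|_1$. By Proposition~\ref{p.lattice}(c), $\|a\|^2=\ell(\ol v)\le C|c|_1\|a\|$, so $\|a\|\le C|c|_1$. Part (c) also gives $|v(y)-v(x)|\le CL^{2-d/2-\alpha}\|a\|$ for $y\sim x$. By part (d),
\[
\|\nabla a\|^2\le C|c|_1^2\,(L^{-1}+L^{-\alpha}),
\]
and \eqref{e.scal} follows from \eqref{e.master}.

For the particular functional $\ell(u)=u(s)-u(t)$, we have $\|a\|^2=\ol v(s)-\ol v(t)\le C|s-t|^\alpha\|a\|$. The sub-Gaussian bound \eqref{e.subg} therefore gives, for every $p\ge1$,
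\[
\E_{\MM_L}|\ol\phi(s)-\ol\phi(t)|^p\le C_p|s-t|^{\alpha p},
\]
with $C_p$ independent of $L,s,t$. In the same way $\ol\phi(0)$ has bounded second moment. Take $p>d/\alpha$. By the Kolmogorov--Chentsov criterion \cite[Corollary 16.9]{K02}, these two bounds imply that the laws of $\ol\phi$ are tight in $C([-1,1]^d)$, and that every limit is a.s.\ H\"older continuous of each order less than $\alpha-d/p$. Letting $p\to\infty$ and $\alpha\uparrow2-d/2$ gives the stated regularity.

Return to a general $\ell$. By \eqref{e.scal}, it only remains to show that $\|a\|^2\to\sum_{i,j}c_ic_jG(t_i,t_j)$, for then the finite-dimensional Laplace transforms have the right limit. By \eqref{e.riesz} and the definition of $G$, this is the statement $N_L\to N$, where
\begin{align*}
N_L&=\max\{\ell(\ol u):u\in\D_L,\ \|\Delta u\|\le1\},\\
N&=\sup\{\ell(u):u\in C_c^\infty((-1,1)^d),\ \|\Delta_{\R^d}u\|_{L^2}\le1\}.
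\end{align*}
Given $u\in C_c^\infty((-1,1)^d)$, let $u_L(x)=L^{2-d/2}u(x/L)$. Then $\ol{u_L}\to u$ uniformly and $\|\Delta u_L\|\to\|\Delta_{\R^d}u\|_{L^2}$. Hence $\liminf N_L\ge N$.

Conversely, let $u_L$ attain $N_L$. By Proposition~\ref{p.lattice}(c) and the Arzel\`a--Ascoli theorem, there is a subsequence along which $N_L$ tends to its upper limit and $\ol{u_L}$ converges uniformly. The limit $u$ is continuous on $\R^d$ and vanishes outside $[-1,1]^d$. For $\chi\in C_c^\infty(\R^d)$, Riemann sums and summation by parts give
\[
\int u\,\Delta_{\R^d}\chi=\lim L^{-d/2}\inner{u_L,\Delta[\chi(\cdot/L)]}
=\lim L^{-d/2}\inner{\Delta u_L,\chi(\cdot/L)}\le\|\chi\|_{L^2}.
\]
So $\|\Delta_{\R^d}u\|_{L^2(\R^d)}\le1$. For $\lambda>1$, the function $u(\lambda\,\cdot)$ has compact support in $(-1,1)^d$, and mollifying it shows that $\ell(u(\lambda\,\cdot))\le\lambda^{2-d/2}N$. Letting $\lambda\downarrow1$, we get $\limsup N_L=\ell(u)\le N$.
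\end{proof}

\section{Bergman projection and bi-Laplacian estimates}\label{s.lattice}

We now prove Proposition~\ref{p.lattice}. Nothing in this section is random. On $[-\pi,\pi]^d$, the Fourier symbol of $-\Delta$ is
\[
\omega(\theta)=4\sum_i\sin^2(\theta_i/2),\qquad\text{and}\qquad 4\pi^{-2}|\theta|^2\le\omega(\theta)\le4d.
\]

\subsection{The Bergman projection}

We use that a polynomial in $\Delta$ has finite range, as in \cite{C85}.

\begin{proof}[Proof of \textup{(a)}]
Let $n=\rho_x$. Since $k\le1$, we may assume $n\ge2$. The Fej\'er kernel defines a polynomial $q$ of degree $n-1$ through
\[
q(4d\sin^2s)=\Big(\frac{\sin ns}{n\sin s}\Big)^2.
\]
It satisfies $q(0)=1$ and $0\le q(t)\le\min\{1,4d/(n^2t)\}$ for $0<t\le4d$. Write $1-q(t)=tp(t)$. The degree of $p$ is $n-2=L-|x|_\infty$, so $p(-\Delta)\one_x\in\D_L$. Thus $\one_x-q(-\Delta)\one_x\in\X_L$. By Plancherel's theorem, and keeping only the first two coordinates of $\theta$ in the lower bound on $\omega$,
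\[
k(x)^2\le\|q(-\Delta)\one_x\|^2\le C\int_{\R^2}\min\{1,(n|\theta|)^{-4}\}\,d\theta\le Cn^{-2}.\qedhere
\]
\end{proof}

\subsection{Discrete Sobolev inequalities}

Parts (b) and (c) are lattice forms of the inequalities of Hardy, Ladyzhenskaya, Friedrichs and Morrey, and have the usual proofs.

\begin{proof}[Proof of \textup{(b)}]
Hardy's inequality \cite[Theorem 326]{HLP52} states that $\sum_{n\ge1}z_n^2/n^2\le4\sum_{n\ge1}(z_n-z_{n-1})^2$ whenever $z_0=0$. Apply it along every lattice line, starting from the hyperplanes $x_i=\pm(L+2)$ on which $a$ vanishes. Since $\rho_x^{-2}\le\sum_{i,\pm}(L+2\pm x_i)^{-2}$, this gives $\|a/\rho\|^2\le8\|\nabla a\|^2$.

For finitely supported $h$ on $\Z^2$, multiply the bounds $|h(x)|\le\sum_n|D_1h(n,x_2)|$ and $|h(x)|\le\sum_n|D_2h(x_1,n)|$ and sum over $x$. The result is $\|h\|^2\le\|D_1h\|_{\ell^1}\|D_2h\|_{\ell^1}$. Summing over parallel planes extends this to $\Z^d$. Now take $h=a^2$ and use $\|D_i(a^2)\|_{\ell^1}\le2\|a\|\|D_ia\|$ to get the second inequality.

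Finally, $\rho\le L+2$, so the first inequality gives $\|u\|\le CL\|\nabla u\|$. Combining this with $\|\nabla u\|^2\le\|u\|\|\Delta u\|$ gives the third.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Let $x,y\in\Z^d$. We use Fourier inversion, the bound $|e^{ix\cdot\theta}-e^{iy\cdot\theta}|\le2|x-y|^\alpha|\theta|^\alpha$, Cauchy--Schwarz, and then (b):
\begin{align*}
|u(x)-u(y)|&\le C|x-y|^\alpha\,\|(L^{-2}-\Delta)u\|\Big(\int_{\R^d}\frac{|\theta|^{2\alpha}\,d\theta}{(L^{-2}+|\theta|^2)^2}\Big)^{1/2}\\
&\le C|x-y|^\alpha L^{2-d/2-\alpha}\|\Delta u\|.
\end{align*}
The integral converges because $2\alpha+d<4$. This is the first claim for $s,t\in L^{-1}\Z^d$. It follows that the piecewise affine function $\ol u$ has Lipschitz constant at most $CL^{1-\alpha}\|\Delta u\|$, which gives the claim for $|s-t|\le1/L$. For $|s-t|>1/L$, pass through the nearest lattice points. The second claim follows because $\ol u$ vanishes outside $[-2,2]^d$.
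\end{proof}

\subsection{A discrete Rellich identity}

In the continuum one tests the equation against $x\cdot\nabla v$. The following substitute respects the boundary condition exactly.

\begin{proof}[Proof of \textup{(d)}]
Let $D_i^\circ u(x)=u(x+e_i)-u(x-e_i)$, and define on $\Z^d$
\[
\psi(x)=\sum_{y\sim x}\big(L+1+x\cdot(y-x)\big)\big(v(y)-v(x)\big)
=(L+1)a(x)+\sum_ix_iD_i^\circ v(x).
\]
If $x\notin\Box_L$ has a neighbor $y\in\Box_L$, then $x\cdot(y-x)=-(L+1)$. Hence $\psi\in\D_L$, and we may take $u=\psi$ in \eqref{e.riesz}. Using $\Delta(x_ih)=x_i\Delta h+D_i^\circ h$, we obtain
\begin{equation}\label{e.rellich}
\inner{g,\psi}=\inner{a,\Delta\psi}
=-(L+1)\|\nabla a\|^2+\sum_i\inner{a,x_iD_i^\circ a}+\Big\langle a,\sum_i(D_i^\circ)^2v\Big\rangle.
\end{equation}
A shift of the summation variable shows that
\[
\inner{a,x_iD_i^\circ a}=-\sum_xa(x)a(x+e_i)\le\|a\|^2.
\]
The symbol of $\sum_i(D_i^\circ)^2$ has modulus $4\sum_i\sin^2\theta_i\le4\omega(\theta)$, so the last term of \eqref{e.rellich} is at most $4\|a\|\|\Delta v\|=4\|a\|^2$. Therefore
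\[
(L+1)\|\nabla a\|^2\le(d+4)\|a\|^2+|\inner{g,\psi}|.
\]
To finish, note that $|\psi(x)|\le2(L+1)\sum_{y\sim x}|v(y)-v(x)|$ for $x\in\Box_L$, and divide by $L+1$.
\end{proof}

\end{document}
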